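\documentclass[10pt]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\lv}{\mathfrak l}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ul}{\underline\lambda}
\newcommand{\Vc}{V_{\mathrm{can}}}
\newcommand{\Mi}{\operatorname{Mi}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{Spec}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
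\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Twining Gaudin algebras at singular elements and at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma$ be a Dynkin automorphism of a simple Lie algebra $\g$. Zveryk identified the $\sigma$-coinvariants of a big algebra of $\g^\vee$, and of its evaluation at a generic element $\chi$, with the corresponding algebras of $\g_\sigma^\vee$. We prove this identification for Gaudin algebras acting on arbitrary tensor products, at every regular and every semisimple $\chi$. For the remaining $\chi$ it holds modulo nilpotents, and an example shows that it can fail otherwise. The main step is a description by opers of the Gaudin algebra at an arbitrary semisimple element. We also compute the coinvariants of a big algebra under the product of $\sigma$ and any root of unity. For regular automorphisms, which include all those of type $\pm1$, the coinvariants are free over the base exactly when a certain character value is nonzero, and their rank is then its absolute value.
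\end{abstract}

\section{Introduction}
Let $\g$ be a complex simple Lie algebra, $\sigma$ a Dynkin automorphism of $\g$, and $\g_\sigma$ its fixed subalgebra. Denote the Langlands duals by $\g^\vee$ and $\g_\sigma^\vee$. Fix distinct points $z_1,\dots,z_N\in\C$ and dominant weights $\ul=(\lambda_1,\dots,\lambda_N)$ of $\g^\vee$, and put $V(\ul)=\bigotimes_iV(\lambda_i)$. The Gaudin construction \cite{FFRe,FFT} produces a commutative algebra
$$
\mc B^{\ul}(\g^\vee)\subset\big(S(\g^\vee)\otimes\End V(\ul)\big)^{\g^\vee}
$$
over $R=S(\g^\vee)^{\g^\vee}$, and its evaluations $\mc B^{\ul}_\chi(\g^\vee)\subset\End V(\ul)$ at $\chi\in(\g^\vee)^*$. For $N=1$ the former is Hausel's big algebra $\mc B^\lambda(\g^\vee)$ \cite{Ha}.

If $\gamma$ is an automorphism of a commutative algebra $A$, the {\bfseries coinvariants} $A_\gamma=A/(a-\gamma a:a\in A)$ are the functions on the fixed point scheme of $\gamma$. We call $\chi\in(\g^\vee)^*$ and $\chi'\in(\g_\sigma^\vee)^*$ a {\bfseries compatible pair} if $\sigma\chi=\chi$ and they have the same image in $\h^\sigma/W^\sigma\subset\h/W$. Our starting point is the following theorem, whose first part was conjectured in \cite{Ha}.

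\begin{theorem}[\cite{Zv}, Theorems 6.9 and 6.13]\label{t:zv}
Let $N=1$ and $\sigma\lambda=\lambda$. Then $\mc B^\lambda(\g^\vee)_\sigma\simeq\mc B^\lambda(\g_\sigma^\vee)$, and $\mc B^\lambda_\chi(\g^\vee)_\sigma\simeq\mc B^\lambda_{\chi'}(\g_\sigma^\vee)$ for generic compatible pairs.
\end{theorem}

One would like to have this for all $N$ and all $\chi$. Our first result goes as far as the semisimple and the regular elements, and shows that the statement for all $\chi$ is false.

\begin{theorem}\label{t:A}
Let $N\ge1$ and the distinct points $z_i$ be arbitrary, and let all $\lambda_i$ be $\sigma$-invariant.
\begin{itemize}
\item[(i)] There is a canonical isomorphism $\mc B^{\ul}(\g^\vee)_\sigma\simeq\mc B^{\ul}(\g_\sigma^\vee)$.
\item[(ii)] If the elements of a compatible pair $(\chi,\chi')$ are both regular or both semisimple, it induces an isomorphism
$$
\mc B^{\ul}_\chi(\g^\vee)_\sigma\simeq\mc B^{\ul}_{\chi'}(\g_\sigma^\vee).
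$$
\item[(iii)] For every compatible pair, it induces an isomorphism between the quotients of these two algebras by their nilradicals.
\item[(iv)] For $\g=\mathfrak{so}_6$ there are $\lambda$ and a $\sigma$-invariant nilpotent $\chi$ such that $\mc B^\lambda_\chi(\g^\vee)_\sigma$ is not isomorphic to $\mc B^\lambda_{\chi'}(\g_\sigma^\vee)$ for any $\chi'$.
\end{itemize}
\end{theorem}

The substance of (ii) is the case of a singular semisimple $\chi$. The evaluated algebra is known to be the ring of functions on monodromy-free opers when $\chi$ is regular \cite{FFR} and when $\chi=0$ \cite{R2}. Theorem \ref{t:spectrum} gives such a description for every semisimple $\chi$: the opers must reduce at infinity to opers with regular singularity for the centralizer of $\chi$. The isomorphism in (ii) then splits over the branching multiplicity spaces for this centralizer. It thus lifts to algebras both Jantzen's twining formula \cite{Ja} and its version for tensor multiplicities \cite{HS}. Folding of Gaudin models is also studied, at the level of eigenvectors, in \cite[Section 9]{FHR}.

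Our second result enlarges the class of automorphisms. The big algebra is graded, so for a root of unity $\zeta$ the pair $\gamma=(\zeta,\sigma)$ acts on it, by $\zeta^{-r}\sigma$ in degree $r$. Here $\sigma$ may be trivial. Theorem \ref{t:zv} concerns $\zeta=1$. For $\zeta=-1$, Elkner described the coinvariants and characterized their freeness when $\lambda$ is minuscule, and expected a generalization to all big algebras \cite{E1}. The sequel \cite{E2} treats $\zeta=\pm1$ for the smaller medium algebras, modulo torsion.

Let $\n\subset\g$ be spanned by the positive root spaces, and let $\rho^\vee$ be the sum of the fundamental coweights of $\g$. Put
\begin{equation}\label{eq:theta}
\theta_\lambda=\operatorname{Ad}\big((\lambda+\rho^\vee)(\zeta)\big)\circ\sigma\in\operatorname{Aut}\g,\qquad
\Theta_\lambda(\gamma)=\sum_{r\ge0}\zeta^{-r}\tr(\sigma|V(\lambda)_r).
\end{equation}
Here $V(\lambda)_r$ is the sum of the weight spaces lying $r$ simple roots below $\lambda$, and $\sigma$ fixes the highest weight vector. We call $\gamma$ {\bfseries regular} if $(\h/W)^\gamma$ contains the image of a regular element of $\h$ (compare \cite{Sp}). The image of $\rho^\vee$ shows that $(\pm1,\sigma)$ is always regular.

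\begin{theorem}\label{t:B}
Let $\sigma\lambda=\lambda$, let $\gamma=(\zeta,\sigma)$, and write $\mc B^\lambda=\mc B^\lambda(\g^\vee)$.
\begin{itemize}
\item[(i)] The algebra $\mc B^\lambda_\gamma$ has a presentation over $R_\gamma$ with $\dim\n^{\theta_0}$ generators and $\dim\n^{\theta_\lambda}\ge\dim\n^{\theta_0}$ relations. Equality holds if and only if $\Theta_\lambda(\gamma)\ne0$. In that case $\mc B^\lambda_\gamma$ is a complete intersection, and it is free over $R_\gamma$ of graded rank
\begin{equation}\label{eq:rank}
\frac{\det\big(1-q^{\ad(\lambda+\rho^\vee)}\,\big|\,\n^{\theta_\lambda}\big)}{\det\big(1-q^{\ad\rho^\vee}\,\big|\,\n^{\theta_0}\big)}.
\end{equation}
\item[(ii)] If $\gamma$ is regular, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Theta_\lambda(\gamma)\neq0$;
\item[(b)] $\mc B^\lambda_\gamma$ is free over $R_\gamma$;
\item[(c)] the map $R_\gamma\to\mc B^\lambda_\gamma$ is injective;
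\item[(d)] $\theta_\lambda$ has a regular semisimple eigenvector with eigenvalue $\zeta^{-1}$.
\end{enumerate}
Moreover, the generic rank of $\mc B^\lambda_\gamma$ over $R_\gamma$ always equals $|\Theta_\lambda(\gamma)|$.
\end{itemize}
\end{theorem}

Regularity cannot be dropped from (ii), see Example \ref{e:nonreg}. The numerical consequences of this theorem are largely known. For $\zeta=1$ one gets $\tr(\sigma|V(\lambda))$ as in Jantzen's formula, and for $\zeta=-1$, $\sigma=1$ a $q=-1$ phenomenon as in \cite{St}. For $\sigma=1$, the vanishing criterion and a product formula for $\Theta_\lambda(\gamma)$ are due to Nadimpalli, Pattanayak and Prasad \cite{NPP}. What is new is the statement about algebras. Related fixed point schemes appear in \cite{Pu} for the Wronski map and in \cite{LV} as cyclotomic opers. We do not identify $\mc B^\lambda_\gamma$ with a Gaudin algebra of another Lie algebra when $\zeta\ne1$. Nor do we classify the remaining $\chi$ for which Theorem \ref{t:A}(ii) happens to hold.

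Sections 2 and 3 contain the preliminaries on opers and Gaudin algebras. In Section 4 we describe the Gaudin algebras at semisimple elements. Theorem \ref{t:A} is proved in Section 5 and Theorem \ref{t:B} in Section 6.

\section{Dynkin automorphisms and spaces of opers}
\subsection{Notation}
Fix a decomposition $\g=\n_-\oplus\h\oplus\n$ and generators $f_i$ of the negative simple root spaces, permuted by $\sigma$. We identify $\h$ with $(\h^\vee)^*$, so that weights of $\g^\vee$ are cocharacters of the adjoint group $G$ of $\g$. Put $\cc=\h/W=\spec R$, and let $\pi$ denote the quotient maps from $\g$ and $(\g^\vee)^*$ to $\cc$.

Let $\{p_{-1}=\sum f_i,\,2\rho^\vee,\,p_1\}$ be the principal $\mathfrak{sl}_2$-triple, and let $\Vc(\g)$ be the centralizer of $p_1$. Choose a basis $q_j$ of $\Vc(\g)$ with $[\rho^\vee,q_j]=(d_j-1)q_j$. The map $v\mapsto\pi(p_{-1}+v)$ identifies $\Vc(\g)$ with $\cc$ \cite{Ko}. The same definitions apply to a standard Levi subalgebra $\lv$. Then $\Vc(\lv)\simeq\h/W_\lv$, and its part of degree zero is the center of $\lv$.

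If $\lv$ is $\sigma$-stable, its fixed subalgebra $\lv_\sigma$ is a standard Levi subalgebra of $\g_\sigma$ with the same principal triple as $\lv$. Hence
\begin{equation}\label{eq:vcan}
\Vc(\lv)^\sigma=\Vc(\lv_\sigma)
\end{equation}
as graded spaces. In particular, $\cc^\sigma=\h^\sigma/W^\sigma$. The dominant coweights of $\g_\sigma$ are the $\sigma$-invariant dominant coweights of $\g$. See \cite[Sections 3 and 5]{Zv} for these facts. A prime will mark objects attached to $\g_\sigma$.

\subsection{Miura transformations}
Let $(A,\partial_t)$ be a commutative differential algebra and $b\in(\h\oplus\n)\otimes A$. A unique gauge transformation in $\exp(\n\otimes A)$ brings $\partial_t+p_{-1}+b$ to the {\bfseries canonical form} $\partial_t+p_{-1}+v$ with $v\in\Vc(\g)\otimes A$, and $v$ is a differential polynomial in $b$ \cite[Section 4]{FFT}. We identify an oper with $v$. Restricting to $b\in\Vc(\lv)\otimes A$ gives the {\bfseries Miura transformation} $\Mi_\lv^\g$. Since $\n\cap\lv$ commutes with the $f_i$ that are not in $\lv$, we have
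\begin{equation}\label{eq:trans}
\Mi_\lv^\g\circ\Mi_\h^\lv=\Mi_\h^\g.
\end{equation}
By uniqueness of the canonical form, if $\lv$ is $\sigma$-stable then $\Mi_\lv^\g$ commutes with $\sigma$ and restricts to $\Mi_{\lv_\sigma}^{\g_\sigma}$.

On constants, $\Mi_\lv^\g$ is the natural map $\phi:\h/W_\lv\to\h/W$. So for $b=\sum_{k\ge0}b_kt^{-k}$, the series $v=\Mi_\lv^\g(b)$ has coefficients
\begin{equation}\label{eq:triang}
v_0=\phi(b_0),\qquad v_k=d\phi_{b_0}(b_k)+Q_k(b_0,\dots,b_{k-1})\quad(k\ge1),
\end{equation}
where the $Q_k$ are polynomials. If $\phi$ is \'etale at $b_0$, then every $v$ with $v_0=\phi(b_0)$ has a unique preimage with constant term $b_0$. Its coefficients are polynomials in the $v_k$, and they depend regularly on $b_0$.

\subsection{Monodromy-free opers}\label{s:mf}
Let $\lambda$ be a dominant coweight and $\nu=\lambda+\rho^\vee$. Denote by $\g^\nu_r$ the $r$-eigenspace of $\ad\nu$. Let $A$ be a $\C$-algebra and $v=\sum v_jq_j$ with $v_j\in t^{-d_j}A[[t]]$. The gauge transformation $\rho^\vee(t)$ turns the oper $v$ into
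$$
\partial_t+t^{-1}(a_0+a_1t+\cdots),\qquad \sum_ra_rt^r=p_{-1}-\rho^\vee+\sum_jt^{d_j}v_j(t)q_j.
$$
We say that $v$ has {\bfseries weight $\lambda$} at $0$ if $\pi(a_0)=\pi(-\nu)$. This fixes the constants $(t^{d_j}v_j)(0)$.

Assume that $v$ has weight $\lambda$. A unique element of $\exp\n$ takes $a_0$ to $p_{-1}-\nu$, and a unique element of $\exp\n_-$ takes this to $-\nu$. Let $g_0$ be their product. After conjugation by $g_0$, the gauge transformation $\exp(t^ry)$ adds $(\ad\nu-r)y$ to $a_r$ and does not change the earlier coefficients. So for $r=1,2,\dots$ in turn there is a unique $y_r\in\bigoplus_{s\ne r}\g^\nu_s\otimes A$ which turns $a_r$ into an element $m_r\in\g^\nu_r\otimes A$. Put
\begin{equation}\label{eq:gauge}
h(t)=\cdots\exp(t^2y_2)\exp(ty_1),\qquad g(t)=\nu(t)^{-1}h(t)\,g_0\,\rho^\vee(t).
\end{equation}
Then $g(t)$ transforms the oper into $\partial_t+\mathsf m(v)/t$, where $\mathsf m(v)=\sum_rm_r\in\n\otimes A$ depends polynomially on $v$. The oper is {\bfseries monodromy-free} if $\mathsf m(v)=0$.

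This condition is intrinsic. Suppose that a connection has a simple pole with residue $n\in\n\otimes A$ and a fundamental solution $Y$ over $A((t))$ in the adjoint representation. Since $k+\ad n$ is invertible for all integers $k\neq0$, neither $Y$ nor $Y^{-1}$ has a pole. Then $(\ad n)Y(0)=0$ forces $n=0$. Conversely, if $n=0$ the connection is trivial. The no-monodromy conditions of \cite[Section 2.3]{FFR} also express the vanishing of such a residue, so they generate the same ideal as the components of $\mathsf m$.

Now let $\sigma\lambda=\lambda$, so that $\sigma$ fixes $g_0$. For $\zeta\in\C^\times$, let $\gamma=(\zeta,\sigma)$ act on opers by
\begin{equation}\label{eq:action}
(\gamma v)(t)=\zeta\,\theta_0\big(v(\zeta t)\big),
\end{equation}
with $\theta_0$ as in \eqref{eq:theta}. This replaces $a_r$ by $\zeta^r\sigma(a_r)$. By the uniqueness in each step above,
\begin{equation}\label{eq:equiv}
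h_{\gamma v}(t)=\sigma\big(h_v(\zeta t)\big),\qquad\mathsf m(\gamma v)=\theta_\lambda\big(\mathsf m(v)\big).
\end{equation}

Let $\mathbb E$ be the affine space of rational functions $v(t)$ with values in $\Vc(\g)$ which have weight $\lambda_i$ at $z_i$ and are regular elsewhere, including at $\infty$. The map $v\mapsto v(\infty)$ projects it to $\cc$, with fibers of dimension $N\sum_j(d_j-1)=N\dim\n$. Let $X\subset\mathbb E$ be the scheme of opers that are monodromy-free at all $z_i$. Let $X_\chi$ be its fiber over $\pi(-\chi)$.

\begin{lemma}\label{l:foldX}
If all $\lambda_i$ are $\sigma$-invariant, then $X^\sigma=X'$ as schemes over $\cc^\sigma$.
\end{lemma}
\begin{proof}
By \eqref{eq:vcan}, $\mathbb E^\sigma=\mathbb E'$. For a $\sigma$-invariant $v$, the elements $g_0$ and $y_r$ constructed for $\g_\sigma$ satisfy the defining conditions for $\g$. Hence $\mathsf m(v)=\mathsf m'(v)$ at each $z_i$.
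\end{proof}

\section{Generalized Gaudin algebras}
\subsection{The Gaudin oper}
Let $\mc U=U(\g^\vee[x])$, graded by the degree in $x$, and write $y[s]=y\otimes x^s$. For $\chi\in(\g^\vee)^*$ and $y\in\g^\vee$ consider the current
$$
y(t)=\chi(y)+\sum_{s\ge0}y[s]\,t^{-s-1}.
$$
The rule $y[-r-1]\mapsto\partial_t^ry(t)/r!$ defines an anti-homomorphism from $U(t^{-1}\g^\vee[t^{-1}])$ to $\mc U[[t^{-1}]]$. Under the Feigin--Frenkel isomorphism, the coefficients of the canonical form of a $\g$-oper correspond to Segal--Sugawara vectors of $\g^\vee$ of degrees $d_j$. Their images form the {\bfseries Gaudin oper}
$$
S(t;\chi)=\sum_{j}\sum_{k\ge0}S_{j,k}(\chi)\,t^{-k}q_j,\qquad S_{j,k}(\chi)\in\mc U.
$$
For a Levi subalgebra $\lv$ we define $S^\lv(t;\chi)$ one ideal at a time. On the center we take minus the current.

Let $\mathfrak u$ be the nilradical of the standard parabolic subalgebra of $\g^\vee$ with Levi factor $\lv^\vee$. Let $\mc U^\lv$ be the centralizer in $\mc U$ of the center of $\lv^\vee$. The Harish-Chandra projection
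$$
\Pi_\lv:\mc U^\lv\to U(\lv^\vee[x]),\qquad \ker\Pi_\lv=\mc U^\lv\cap\mc U\,\mathfrak u[x],
$$
is a graded $\lv^\vee$-equivariant homomorphism. We use the following standard properties \cite[Sections 2, 5 and 6]{FFT}.
\begin{itemize}
\item[(S1)] The $S_{j,k}(\chi)$ commute with each other and are $G^\vee$-equivariant polynomial functions of $\chi$. The part of $S_{j,k}(\chi)$ of degree $s$ in $x$ is homogeneous of degree $d_j-k+s$ in $\chi$.
\item[(S2)] For $\chi\in\h$ we have $\Pi_\h S(t;\chi)=\Mi_\h^\g(-u(t))$, where $u(t)$ is the restriction of the current to $\h^\vee$, viewed as an $\h$-valued series.
\end{itemize}
Property (S2) is the formula for the eigenvalue on a product of highest weight vectors, that is, on the Bethe vector without Bethe roots. It implies $S(\infty;\chi)=\pi(-\chi)$ for all $\chi$.

Let $y[s]$ act on $V(\ul)$ by $\sum_iz_i^sy^{(i)}$. The algebra $\mc B^{\ul}(\g^\vee)$ is generated by the images of the $S_{j,k}$, regarded as functions of $\chi$. The algebra $\mc B^{\ul}_\chi(\g^\vee)$ is generated by their values at $\chi$.

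\begin{theorem}[\cite{FFR}, Proposition 2 and Corollaries 2, 4, 5]\label{t:FFR}
Let $\chi$ be regular. The Gaudin oper defines an isomorphism $\Fun X_\chi\simeq\mc B^{\ul}_\chi(\g^\vee)$, and $V(\ul)$ is free of rank one over this algebra. Suppose that $N=1$. If $\chi$ is the sum of the negative simple root vectors, the highest weight vector is a generator. If $\chi\in\h$ is real, then $X_\chi$ is reduced.
\end{theorem}

\begin{corollary}\label{c:big}
The Gaudin oper defines an isomorphism $\Fun X\simeq\mc B^{\ul}(\g^\vee)$.
\end{corollary}
\begin{proof}
The equations of $X$ hold at all regular $\chi$, hence identically. This gives a surjection $\Fun X\to\mc B^{\ul}(\g^\vee)$. Every point of $\cc$ is the image of a regular element, so the fibers of $X\to\cc$ are finite. As $X$ is cut out in $\mathbb E$ by $N\dim\n$ equations, it is flat over $\cc$. By Theorem \ref{t:FFR}, an element of the kernel vanishes on every fiber. It is therefore torsion by generic freeness, and zero by flatness.
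\end{proof}

\subsection{The quadratic Hamiltonian}
Fix dual bases $y_a,y^a$ of $\g^\vee$ for the Killing form, and let $\chi^\sharp\in\g^\vee$ correspond to $\chi$. The element
$$
H_\chi=\chi^\sharp[1]+\tfrac12\sum_ay_a[0]\,y^a[0]
$$
is the coefficient of $t^{-2}$ in $\frac12\sum_ay_a(t)y^a(t)$, the image of the quadratic Segal--Sugawara vector. So it commutes with all $S_{j,k}(\chi)$. Define $H^\lv_\chi$ in the same way, using the restriction of the form to $\lv^\vee$. It commutes with all $S^\lv_{j,k}(\chi)$. The next lemma is modelled on the argument of \cite{R1}. It holds, with the same proof, for a Levi subalgebra in place of $\g$.

\begin{lemma}\label{l:inj}
Let $\chi\in\h$ have centralizer $\lv$. Then $\Pi_\lv$ is injective on the centralizer of $H_\chi$ in $\mc U^\lv$.
\end{lemma}
\begin{proof}
Let $c\ne0$ commute with $H_\chi$. Its component $\bar c$ of top degree in $x$ commutes with $\chi^\sharp[1]$. Use symmetrization to regard $\bar c$ as an element of $S(\g^\vee[x])$. It is killed by the derivation which sends $\h^\vee[x]$ to zero and each root vector $y_\alpha[s]$ to $\alpha(\chi^\sharp)y_\alpha[s+1]$.

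Suppose that $\bar c$ involves some $y_\alpha[s]$ with $\alpha(\chi^\sharp)\neq0$, and take $s$ maximal for this $\alpha$. Then the coefficient of $y_\alpha[s+1]$ in the image of $\bar c$ is $\alpha(\chi^\sharp)\,\partial\bar c/\partial y_\alpha[s]\ne0$, a contradiction. Thus $\bar c\in U(\lv^\vee[x])$ and $\Pi_\lv(\bar c)=\bar c\neq0$. Since $\Pi_\lv$ is graded, $\Pi_\lv(c)\ne0$.
\end{proof}

As a first application, we recover the equivariance proved in \cite[Theorem 6.2]{Zv}:
\begin{equation}\label{eq:sigmaS}
(\sigma\otimes\sigma)S(t;\chi)=S(t;\sigma\chi).
\end{equation}
For regular $\chi\in\h$ both sides commute with $H_{\sigma\chi}$, and by (S2) they have the same image under $\Pi_\h$. So they are equal. The conjugates of such $\chi$ are dense, which gives the general case. In particular, the isomorphism of Corollary \ref{c:big} is $\sigma$-equivariant when the $\lambda_i$ are $\sigma$-invariant.

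\section{Gaudin algebras at semisimple elements}\label{s:ss}
In this section $\sigma$ plays no role. Let $\chi\in\h$ be an element whose centralizer $\lv$ is a standard Levi subalgebra. Every semisimple element is conjugate to such an element. From now on in this section, $q_j$ denotes a homogeneous basis of $\Vc(\lv)$, and its degrees are denoted by $e_j-1$.

The map $\phi:\h/W_\lv\to\h/W$ is \'etale at $-\chi\in\Vc(\lv)$. By \eqref{eq:triang}, there are unique functions $\beta_{j,k}$ on $X_\chi$ such that the expansion of $v\in X_\chi$ at infinity is
$$
v=\Mi_\lv^\g\Big(-\chi+\sum_j\sum_{k\ge1}\beta_{j,k}(v)\,t^{-k}q_j\Big).
$$
Define a closed subscheme
$$
Z_\chi=\{\beta_{j,k}=0\ \text{ for all }j\text{ and }1\le k<e_j\}\subset X_\chi.
$$
The condition says that, after the central term $-\chi$ is removed, the $\lv$-oper has a regular singularity at infinity.

For a dominant weight $\mu$ of $\lv^\vee$, define numbers $c_j(\mu)$ by $\Mi_\h^\lv(-\mu/t)=\sum_jc_j(\mu)t^{-e_j}q_j$. They determine the $W_\lv$-orbit of $\mu+\rho_\lv^\vee$, and hence $\mu$. Let $M_\mu\subset V(\ul)$ be the space of $\lv^\vee$-highest vectors of weight $\mu$.

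\begin{theorem}\label{t:spectrum}
The Gaudin oper defines an isomorphism $\Fun Z_\chi\simeq\mc B^{\ul}_\chi(\g^\vee)$, and $\bigoplus_\mu M_\mu$ is free of rank one over this algebra. The scheme $Z_\chi$ is the disjoint union of the subschemes $Z_{\chi,\mu}$ on which $\beta_{j,e_j}=c_j(\mu)$ for all $j$, and $\Fun Z_{\chi,\mu}$ is the image of the algebra in $\End M_\mu$.
\end{theorem}

For $\lv=\h$ this is part of Theorem \ref{t:FFR}, and for $\lv=\g$ it is the main theorem of \cite{R2}. Cyclicity results for Levi subalgebras in the case $N=1$ go back to \cite{HKRW}. The point of the proof is to find the leading terms of the operators $\beta_{j,k}$.

\subsection{Reduction to the Levi subalgebra}
Regard $(\lv^\vee)^*$ as a subspace of $(\g^\vee)^*$. Let $\Omega\subset(\lv^\vee)^*$ be the open set of $\eta$ such that $\phi$ is \'etale at $S^\lv(\infty;\eta)$. For $\eta\in\Omega$, let $b(t;\eta)$ be the unique solution of
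$$
\Mi_\lv^\g\,b(t;\eta)=S(t;\eta),\qquad b(\infty;\eta)=S^\lv(\infty;\eta),
$$
with coefficients in the commutative algebra generated by the $S_{j,k}(\eta)$. These coefficients are regular $L^\vee$-equivariant functions of $\eta$. They lie in $\mc U^\lv$ and commute with $H_\eta$.

\begin{proposition}\label{p:descent}
We have $\Pi_\lv\,b(t;\eta)=S^\lv(t;\eta)$ for all $\eta\in\Omega$.
\end{proposition}
\begin{proof}
By equivariance and density, we may assume that $\eta\in\h$ is regular. The difference $\Pi_\lv(H_\eta)-H^\lv_\eta$ lies in the center of $\lv^\vee$. So the coefficients of both sides commute with $H_\eta^\lv$ and with $\h^\vee$. By Lemma \ref{l:inj} for $\lv$, it suffices to compare their projections to $U(\h^\vee[x])$.

By (S2), the right side projects to $\Mi_\h^\lv(-u)$. The left side projects to $\Pi_\h b$, and $\Mi_\lv^\g(\Pi_\h b)=\Mi_\h^\g(-u)$. By \eqref{eq:trans}, the two projections have the same image under $\Mi_\lv^\g$. They also have the same constant term, so they coincide.
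\end{proof}

Let $f\in(\lv^\vee)^*$ be such that $f^\sharp$ is the sum of the negative simple root vectors of $\lv^\vee$. For $1\le k\le e_j$, let $\Sigma_{j,k}\in U(\lv^\vee)$ be the part of $S^\lv_{j,k}(f)$ of degree zero in $x$. These elements generate the one-point Gaudin algebra of $\lv^\vee$ at $f$, with $z_1=0$. By (S1) and (S2), $\Sigma_{j,e_j}$ is central and acts by $c_j(\mu)$ on the irreducible $\lv^\vee$-module of highest weight $\mu$. By Theorem \ref{t:FFR} for the simple ideals of $\lv^\vee$, each such module is generated from its highest vector by the $\Sigma_{j,k}$ with $k<e_j$.

For all $\epsilon\in\C$ we have $\chi+\epsilon f\in\Omega$ and $b(\infty;\chi+\epsilon f)=-\chi$. Let $b_{j,k}(\epsilon)\in\mc U^\lv[\epsilon]$ be the coefficient of $t^{-k}q_j$ in $b(t;\chi+\epsilon f)$.

\begin{proposition}\label{p:lead}
For $1\le k\le e_j$ we have $b_{j,k}(\epsilon)=\epsilon^{e_j-k}\Sigma_{j,k}+O(\epsilon^{e_j-k+1})$.
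\end{proposition}
\begin{proof}
Put $d=e_j-k$ and $c(\epsilon)=b_{j,k}(\epsilon)-\epsilon^d\Sigma_{j,k}$. The coefficient $S^\lv_{j,k}(\chi+\epsilon f)$ does not depend on $\chi$, because $\chi$ vanishes on $[\lv^\vee,\lv^\vee]$ and $k\ge1$. So (S1) and Proposition \ref{p:descent} give $\Pi_\lv c(\epsilon)=O(\epsilon^{d+1})$.

The element $b_{j,k}(\epsilon)$ commutes with $H_{\chi+\epsilon f}=H_\chi+\epsilon f^\sharp[1]$, and $U(\lv^\vee)$ commutes with $H_\chi$. Hence
$$
[H_\chi+\epsilon f^\sharp[1],\,c(\epsilon)]=O(\epsilon^{d+1}).
$$
If the first nonzero coefficient of $c(\epsilon)$ had order at most $d$, it would commute with $H_\chi$ and be killed by $\Pi_\lv$. This contradicts Lemma \ref{l:inj}.
\end{proof}

\subsection{Proof of Theorem \ref{t:spectrum}}
We use the filtration argument of \cite[Section 3]{R2}. Write $V=V(\ul)$ and $P=\Fun X_\chi$. Evaluation at $\chi+\epsilon f$ gives homomorphisms $\varrho_\epsilon:P\to\End V$, polynomial in $\epsilon$. The image of $\varrho_0$ is $\mc B^{\ul}_\chi(\g^\vee)$, and $\varrho_\epsilon(\beta_{j,k})$ is the action of $b_{j,k}(\epsilon)$. Since $\chi+f$ is regular, $\varrho_1$ makes $V$ a free $P$-module of rank one.

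Let $h\in\h^\vee$ be the semisimple element of the principal triple of $\lv^\vee$, so that $[h,f^\sharp]=-2f^\sharp$. Let $V_r$ be the $r$-eigenspace of $-h/2$, and filter $V$ by the subspaces $\bigoplus_{s\ge r}V_s$. By equivariance, the coefficient of $\epsilon^n$ in $\varrho_\epsilon(a)$ maps $V_r$ to $V_{r+n}$. So $\varrho_1$ preserves the filtration and induces $\varrho_0$ on $\operatorname{gr}V=V$.

Let $K\subset P$ be the ideal of $Z_\chi$. Proposition \ref{p:lead} shows that $\varrho_0(K)=0$, and that $\operatorname{gr}(\varrho_1(K)V)$ contains $\Sigma_{j,k}V$ whenever $k<e_j$. These subspaces and the $M_\mu$ together span $V$. Therefore
\begin{equation}\label{eq:upper}
\dim\varrho_0(P)\le\dim P/K=\dim V/\varrho_1(K)V\le\sum_\mu\dim M_\mu.
\end{equation}

Proposition \ref{p:lead} also gives $\varrho_0(\beta_{j,e_j})=\Sigma_{j,e_j}$. The joint eigenspaces of these operators are the $\lv^\vee$-isotypic components $I_\mu$ of $V$. Let $J_\mu$ be the generalized joint eigenspace of the $\varrho_1(\beta_{j,e_j})$ for the eigenvalues $c_j(\mu)$. It is a direct summand of a cyclic $P$-module, hence cyclic. The projector onto $J_\mu$ is a polynomial in these operators, so $\operatorname{gr}J_\mu=I_\mu$.

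The lowest graded piece of $I_\mu$ is $M_\mu$. Thus $(M_\mu,\varrho_0)$ is a quotient of $(J_\mu,\varrho_1)$, and it is cyclic as well. The modules $M_\mu$ have disjoint supports, so their direct sum is cyclic. It follows that $\dim\varrho_0(P)\ge\sum_\mu\dim M_\mu$, and all the inequalities in \eqref{eq:upper} are equalities. This proves the first assertion. The second follows from $\varrho_0(\beta_{j,e_j})=\Sigma_{j,e_j}$.\qed

\section{Coinvariants of generalized Gaudin algebras}
\begin{proof}[Proof of Theorem \ref{t:A}(i)--(iii)]
By Corollary \ref{c:big}, equation \eqref{eq:sigmaS} and Lemma \ref{l:foldX},
$$
\mc B^{\ul}(\g^\vee)_\sigma\simeq\Fun X^\sigma=\Fun X'\simeq\mc B^{\ul}(\g_\sigma^\vee).
$$
This proves (i). For $N=1$ it is the map of \cite{Zv}, since both come from the inclusion of opers.

The closed subscheme $\spec\mc B^{\ul}_\chi(\g^\vee)\subset X$ depends only on the coadjoint orbit of $\chi$. We must compare its fixed point scheme with $\spec\mc B^{\ul}_{\chi'}(\g_\sigma^\vee)\subset X'$. If $\chi$ and $\chi'$ are regular, these are $(X_\chi)^\sigma$ and $X'_{\chi'}$ by Theorem \ref{t:FFR}. They are equal by Lemma \ref{l:foldX}.

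Let $\chi$ and $\chi'$ be semisimple. We may replace them by a common element $\chi\in\h^\sigma$. Using $W^\sigma$, we may also assume that the simple roots of $\g_\sigma$ take nonnegative values on $\chi$ for the lexicographic order on $\C=\mathbb R^2$. The same then holds for the simple roots of $\g$. So the centralizer $\lv$ of $\chi$ in $\g$ is standard and $\sigma$-stable, and its centralizer in $\g_\sigma$ is $\lv_\sigma$.

Let $v$ be a point of $(X_\chi)^\sigma=X'_\chi$ with values in any $\C$-algebra. Let $b$ be its preimage under $\Mi_{\lv_\sigma}^{\g_\sigma}$ with constant term $-\chi$. Then $b$ is also its unique preimage under $\Mi_\lv^\g$ with this constant term. Both $Z_\chi$ and $Z'_\chi$ are defined by the condition that, for all $e$, the component of $b+\chi$ of degree $e-1$ is $O(t^{-e})$. By \eqref{eq:vcan} the two gradings agree. Hence $(Z_\chi)^\sigma=Z'_\chi$, and Theorem \ref{t:spectrum} gives (ii).

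Finally, let $\chi$ be arbitrary and $a\in\mc B^{\ul}(\g^\vee)$. The characteristic polynomial of $a(\chi)$ is an invariant polynomial function of $\chi$, so it depends only on $\pi(\chi)$. Thus $a(\chi)$ is nilpotent if and only if $a$ is nilpotent at a regular element with the same image in $\cc$. This means that $\spec\mc B^{\ul}_\chi(\g^\vee)$ has the same underlying set as $X_\chi$. The same holds for $\g_\sigma$, and (iii) follows from Lemma \ref{l:foldX}.
\end{proof}

\begin{corollary}
Let $\chi=\chi'\in\h^\sigma$ and $\lv$ be as in the proof above, and let $\mu$ be a $\sigma$-invariant dominant weight of $\lv^\vee$. The $\sigma$-coinvariants of the image of $\mc B^{\ul}_\chi(\g^\vee)$ in $\End M_\mu$ are isomorphic to the image of $\mc B^{\ul}_\chi(\g_\sigma^\vee)$ in $\End M'_\mu$. In particular, their dimension is $\dim M'_\mu$.
\end{corollary}
\begin{proof}
We have $\Mi_\h^\lv(-\mu/t)=\Mi_{\h^\sigma}^{\lv_\sigma}(-\mu/t)$. Hence $(Z_{\chi,\mu})^\sigma=Z'_{\chi,\mu}$, and Theorem \ref{t:spectrum} applies.
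\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}(iv)]
Here $\sigma$ is conjugation by a reflection of $\C^6$, so that $\g_\sigma=\mathfrak{so}_5$ and $\g_\sigma^\vee=\mathfrak{sp}_4$. We identify the Lie algebras with their duals. Let $\lambda$ be the highest weight of $\C^6$. The corresponding representation of $\mathfrak{sp}_4$ is $\C^4$.

Both representations are minuscule, so restriction to the Cartan subalgebra identifies each big algebra with the ring of polynomials invariant under the stabilizer of $\lambda$ in the Weyl group \cite{Pa}, \cite[Section 4.1]{Ha}. In standard coordinates, this ring is generated over the base by $x_1$ and $x_2x_3$ for $\mathfrak{so}_6$, and by $x_1$ for $\mathfrak{sp}_4$. The element $x_1$ is the matrix $\chi$ itself. The element $x_2x_3$ is proportional to the gradient of the Pfaffian, which vanishes on matrices of rank at most $2$.

Take a nilpotent $\chi\in\mathfrak{so}_5\subset\mathfrak{so}_6$ with Jordan blocks $(3,1,1,1)$. It has rank $2$. So $\mc B^\lambda_\chi(\mathfrak{so}_6)=\C[\chi]\simeq\C[y]/(y^3)$, and $\sigma$ acts trivially on this algebra. On the other side, $\mc B^\lambda_{\chi'}(\mathfrak{sp}_4)=\C[\chi']$ is local only if $\chi'$ is nilpotent. Its dimension is then the size of the largest Jordan block of $\chi'$. In $\mathfrak{sp}_4$ this size is $1$, $2$ or $4$.
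\end{proof}

\begin{remark}
Our proof of (i) is independent of \cite[Section 8]{Zv}. The splitting of the universal big algebra used in \cite[Lemma 8.1]{Zv} need not descend to $\mc B^\lambda$. For the adjoint representation of $\mathfrak{sl}_3$, in the notation of \cite[Section 4.2]{Ha}, the element $3M_1^2+12c_2=-N_1^2$ is a nonzero polynomial in $\sigma$-invariant generators which vanishes in the coinvariants.
\end{remark}

\section{Dynkin automorphisms twisted by roots of unity}
Let $N=1$, $z_1=0$, $\sigma\lambda=\lambda$ and $\nu=\lambda+\rho^\vee$. Let $\gamma=(\zeta,\sigma)$, where $\zeta$ has order $m$. The symbols $q_j$ and $d_j$ refer again to $\Vc(\g)$. By (S1) and \eqref{eq:sigmaS}, the action of $\gamma$ on $\mc B^\lambda=\Fun X$ is induced by \eqref{eq:action}.

\subsection{Equations of the fixed point scheme}
The space $\mathbb E$ has as coordinates the value $v(\infty)\in\cc$ and the coefficients of $t^{-k}q_j$ for $1\le k<d_j$. Such a coefficient has degree $d_j-k$. Sending $t^{-k}q_j$ to $(\ad p_{-1})^{k-1}q_j$ gives an identification $\mathbb E\simeq\cc\times\n$. The second factor is graded by $\ad\rho^\vee$, and $\gamma$ acts on it by $\theta_0$. By \eqref{eq:equiv}, the map
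$$
\mathsf m:\cc\times\n\to\n
$$
is homogeneous and $\gamma$-equivariant, where the target is graded by $\ad\nu$ and $\gamma$ acts on it by $\theta_\lambda$.

\begin{proof}[Proof of Theorem \ref{t:B}(i)]
By equivariance, $X^\gamma$ is the zero scheme of the restriction
$$
\mathsf m:\cc^\gamma\times\n^{\theta_0}\to\n^{\theta_\lambda}.
$$
This is the required presentation. The fiber $X_0$ over $0\in\cc$ is finite and all degrees are positive. So $X^\gamma\to\cc^\gamma$ is finite, and $\dim\n^{\theta_\lambda}\ge\dim\n^{\theta_0}$. In the case of equality, the coordinates on $\cc^\gamma$ and the components of this restriction form a homogeneous system of parameters in a polynomial ring, hence a regular sequence. This gives freeness and formula \eqref{eq:rank}.

Let $f\in(\g^\vee)^*$ correspond to the sum of the negative simple root vectors, and let $v_\lambda$ be the highest weight vector. By Theorem \ref{t:FFR}, the map $a\mapsto a(f)v_\lambda$ is a graded isomorphism $\Fun X_0\simeq V(\lambda)$. It commutes with $\sigma$. The Koszul resolution of the complete intersection $X_0\subset\n$ therefore gives
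$$
\sum_rq^r\zeta^{-r}\tr(\sigma|V(\lambda)_r)=\frac{\det(1-q^{\ad\nu}\theta_\lambda^{-1}\,|\,\n)}{\det(1-q^{\ad\rho^\vee}\theta_0^{-1}\,|\,\n)}.
$$
The right side vanishes at $q=1$ to order exactly $\dim\n^{\theta_\lambda}-\dim\n^{\theta_0}$. This proves the criterion for equality. When equality holds, letting $q\to1$ gives
\begin{equation}\label{eq:lefschetz}
\Theta_\lambda(\gamma)=\operatorname{rk}\mc B^\lambda_\gamma\cdot\frac{\det(1-\theta_\lambda^{-1}\,|\,\n/\n^{\theta_\lambda})}{\det(1-\theta_0^{-1}\,|\,\n/\n^{\theta_0})}.\qedhere
\end{equation}
\end{proof}

\subsection{Regular automorphisms}
We need two lemmas. The first transports information from infinity to the origin.

\begin{lemma}\label{l:transport}
If $X^\gamma$ has a closed point $v$ such that $p_{-1}+v(\infty)$ is regular semisimple, then $\theta_\lambda$ has a regular semisimple eigenvector with eigenvalue $\zeta^{-1}$.
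\end{lemma}
\begin{proof}
The operator $\nabla=\partial_t+\ad(p_{-1}+v(t))$ is a derivation of the Lie algebra $\g[t^{\pm1}]$. Since $\mathsf m(v)=0$, the element $g(t)$ of \eqref{eq:gauge} transforms it into $\partial_t$. So
$$
\mc M=\g[t^{\pm1}]\cap g(t)^{-1}\g[[t]]
$$
is a $\nabla$-stable Lie algebra over $\C[t]$. The map $w\mapsto(gw)(0)$ identifies $\mc M/t\mc M$ with $\g$. As $v(t)$ is a polynomial in $t^{-1}$, the finite-dimensional subspaces $\mc M_k=\mc M\cap t^k\g[t^{-1}]$ are $\nabla$-stable. Thus $\nabla$ is locally finite on $\mc M$.

We have $[\nabla,t]=1$. By Kashiwara's lemma for the Weyl algebra, the generalized eigenspace of $\nabla$ with eigenvalue $a$ is $\C[t]\otimes\ker(\nabla-a)$. Hence
$$
\mc M=\C[t]\otimes\mathfrak s,\qquad\mathfrak s=\bigoplus_{a\in\C}\ker(\nabla-a).
$$
The subspace $\mathfrak s$ is a Lie subalgebra, and it maps isomorphically onto $\mc M/t\mc M\simeq\g$. On it $\nabla$ is a semisimple derivation, so $\nabla|_{\mathfrak s}=\ad y$ for a semisimple $y\in\mathfrak s$.

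We compute the dimension of the generalized kernel of $\nabla$ on $\mc M_k$ in two ways. The decomposition above gives $k\dim\ker(\ad y)+O(1)$. For large $k$, the operator $\nabla$ acts on $\mc M_k/\mc M_{k-1}\simeq\g$ as $\ad(p_{-1}+v(\infty))$, which gives $k\operatorname{rk}\g+O(1)$. So $y$ is regular.

Define an automorphism $\Gamma$ of $\g[t^{\pm1}]$ by $(\Gamma w)(t)=\theta_0(w(\zeta t))$. From $\gamma v=v$ we get $\nabla\Gamma=\zeta\Gamma\nabla$. From \eqref{eq:gauge} and \eqref{eq:equiv} we get $g(t)\theta_0=\theta_\lambda g(\zeta t)$. Therefore $\Gamma$ preserves $\mc M$ and $\mathfrak s$, acts on $\mathfrak s\simeq\g$ as $\theta_\lambda$, and sends $y$ to $\zeta^{-1}y$.
\end{proof}

The second lemma is a variant of an argument of Springer \cite{Sp}.

\begin{lemma}\label{l:eigen}
If $\theta=\theta_\lambda$ has a regular semisimple eigenvector $y$ with eigenvalue $\zeta^{-1}$, then its characteristic polynomial on $\g$ depends only on $\gamma$.
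\end{lemma}
\begin{proof}
Choose homogeneous generators $P_j$ of $\C[\g]^G$ of degrees $d_j$ with $P_j\circ\sigma=\varepsilon_jP_j$. Then also $P_j\circ\theta=\varepsilon_jP_j$. The gradients of the $P_j$ at $y$ form a basis of the centralizer $\g^y$ \cite{Ko}. They are eigenvectors of $\theta$ with eigenvalues $\varepsilon_j^{-1}\zeta^{1-d_j}$, which depend only on $\gamma$.

On the complement $[y,\g]$, the operator $\ad y$ is invertible and $\theta\circ\ad y=\zeta^{-1}\ad y\circ\theta$. So the multiset of eigenvalues of $\theta$ on $[y,\g]$ is stable under multiplication by $\zeta$. It is therefore determined by the multiset of their $m$-th powers. The latter depends only on $\gamma$, because $\theta^m=\sigma^m$ on $\g$ and the eigenvalues on $\g^y$ are known.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}(ii)]
Part (i) shows that (a) implies (b). Since $\mc B^\lambda_\gamma\ne0$, (b) implies (c). If (c) holds, the finite map $X^\gamma\to\cc^\gamma$ is surjective. As $\gamma$ is regular, Lemma \ref{l:transport} gives (d).

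Assume (d). Choose $c\in\cc^\gamma\subset\Vc(\g)$ with $p_{-1}+c$ regular semisimple. This element is an eigenvector of $\theta_0$ with eigenvalue $\zeta^{-1}$. By Lemma \ref{l:eigen}, $\theta_\lambda$ and $\theta_0$ have the same eigenvalues on $\g$. Both act on $\h$ as $\sigma$, so they have the same eigenvalues on $\n\oplus\n_-\simeq\n\oplus\n^*$. Counting the eigenvalue $1$ gives $\dim\n^{\theta_\lambda}=\dim\n^{\theta_0}$, which is (a).

The other eigenvalues are roots of unity $\varepsilon$, and $|1-\varepsilon|=|1-\varepsilon^{-1}|$. So the two determinants in \eqref{eq:lefschetz} have the same absolute value, and $\operatorname{rk}\mc B^\lambda_\gamma=|\Theta_\lambda(\gamma)|$. If the four conditions fail, then $\mc B^\lambda_\gamma$ is a torsion module and both sides are zero.
\end{proof}

The next corollary extends the dichotomy and the fixed point count of \cite[Theorems 1.2 and 1.3]{E1} from minuscule weights to all dominant weights.

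\begin{corollary}
Let $\zeta=-1$ and $\sigma^2=1$. If $\theta_\lambda$ is a Cartan involution of a quasi-split real form of $\g$, then $\mc B^\lambda_\gamma$ is reduced and free over $R_\gamma$. Otherwise it is a torsion module. In both cases $\Theta_\lambda(\gamma)$ is the number of fixed points of $\gamma$ on $X_{\rho^\vee}$.
\end{corollary}
\begin{proof}
An involution corresponds to a quasi-split form exactly when its $(-1)$-eigenspace contains a regular semisimple element. So the dichotomy follows from Theorem \ref{t:B}(ii).

The point $\pi(-\rho^\vee)$ is fixed by $\gamma$, and $X_{\rho^\vee}$ is reduced by Theorem \ref{t:FFR}. Hence its fixed point scheme is reduced too. A finite free algebra over a polynomial ring with one reduced fiber is reduced. Finally, $\mc B^\lambda$ is finite and flat over $R$, so the trace of $\gamma$ on its fibers is constant along $\cc^\gamma$. At $0$ this trace is $\Theta_\lambda(\gamma)$, and at $\pi(-\rho^\vee)$ it is the number of fixed points.
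\end{proof}

\begin{example}\label{e:nonreg}
Let $\g=\mathfrak{sl}_5$, $\sigma=1$, $m=3$ and $\lambda=2\omega_1$. The space $\cc^\gamma$ consists of the characteristic polynomials $y^5+cy^2$, so $\gamma$ is not regular. By \cite[Section 4.1]{Ha}, a point of $X$ is a characteristic polynomial with an unordered pair of its roots, possibly equal. The pair $\{0,0\}$ gives a fixed point over every point of $\cc^\gamma$, so condition (c) holds. However, $\Theta_\lambda(\gamma)$ is the value of
$$
\frac{(1-q^5)(1-q^6)}{(1-q)(1-q^2)}
$$
at a primitive cube root of unity, which is zero.
\end{example}

\begin{thebibliography}{HKRW}
\bibitem[E1]{E1} M. Elkner, \emph{On involutions of minuscule Kirillov algebras induced by real structures}, arXiv:2411.16270.
\bibitem[E2]{E2} M. Elkner, \emph{Automorphisms of medium algebras and quasi-anisotropic real affine Grassmannians}, arXiv:2610.18170.
\bibitem[FFRe]{FFRe} B. Feigin, E. Frenkel, N. Reshetikhin, \emph{Gaudin model, Bethe ansatz and critical level}, Comm. Math. Phys. 166 (1994).
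\bibitem[FFR]{FFR} B. Feigin, E. Frenkel, L. Rybnikov, \emph{Opers with irregular singularity and spectra of the shift of argument subalgebra}, Duke Math. J. 155 (2010). Numbering as in arXiv:0712.1183.
\bibitem[FFT]{FFT} B. Feigin, E. Frenkel, V. Toledano Laredo, \emph{Gaudin models with irregular singularities}, Adv. Math. 223 (2010).
\bibitem[FHR]{FHR} E. Frenkel, D. Hernandez, N. Reshetikhin, \emph{Folded quantum integrable models and deformed W-algebras}, arXiv:2110.14600.
\bibitem[HKRW]{HKRW} I. Halacheva, J. Kamnitzer, L. Rybnikov, A. Weekes, \emph{Crystals and monodromy of Bethe vectors}, Duke Math. J. 169 (2020).
\bibitem[Ha]{Ha} T. Hausel, \emph{Commutative avatars of representations of semisimple Lie groups}, arXiv:2311.02711.
\bibitem[HS]{HS} J. Hong, L. Shen, \emph{Tensor invariants, saturation problems, and Dynkin automorphisms}, Adv. Math. 285 (2015).
\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Darstellungen halbeinfacher algebraischer Gruppen und zugeordnete kontravariante Formen}, Bonner Math. Schriften 67 (1973).
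\bibitem[Ko]{Ko} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).
\bibitem[LV]{LV} S. Lacroix, B. Vicedo, \emph{Cyclotomic Gaudin models, Miura opers and flag varieties}, arXiv:1607.07397.
\bibitem[NPP]{NPP} S. Nadimpalli, S. Pattanayak, D. Prasad, \emph{Character theory at a torsion element}, arXiv:2504.14684.
\bibitem[Pa]{Pa} D. Panyushev, \emph{Weight multiplicity free representations, $\g$-endomorphism algebras, and Dynkin polynomials}, J. London Math. Soc. 69 (2004).
\bibitem[Pu]{Pu} K. Purbhoo, \emph{Wronskians, cyclic group actions, and ribbon tableaux}, arXiv:1104.0870.
\bibitem[R1]{R1} L. Rybnikov, \emph{Uniqueness of higher Gaudin Hamiltonians}, Rep. Math. Phys. 61 (2008).
\bibitem[R2]{R2} L. Rybnikov, \emph{A proof of the Gaudin Bethe Ansatz conjecture}, arXiv:1608.04625.
\bibitem[Sp]{Sp} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974).
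\bibitem[St]{St} J. Stembridge, \emph{Canonical bases and self-evacuating tableaux}, Duke Math. J. 82 (1996).
\bibitem[Zv]{Zv} V. Zveryk, \emph{Dynkin automorphism actions on Gaudin algebras}, arXiv preprint, 2023.
\end{thebibliography}

\end{document}
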